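\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\AP}{\mathcal{A}_P}
\newcommand{\AQ}{\mathcal{A}_Q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\one}{\mathbf{1}}

\title{Weak Limits for Entropic Optimal Transport:\\ Beyond i.i.d.\ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
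Gonz\'alez-Sanz and Hundrieser proved central limit theorems for the entropic optimal transport cost, plan and conditional plan, for bounded measurable costs and i.i.d.\ samples. We determine which estimators of the marginals can replace the empirical measures. If the two estimators are independent of each other, the three quantities have weak limits for all bounded costs if and only if the estimators have weak limits when tested against one bounded function at a time. No mixing or Donsker condition is needed, the rate and the limit law are arbitrary, and the linearization error is quadratic. For estimators that depend on each other we give a necessary and sufficient condition for linearization. It holds for paired samples with summable $\beta$-mixing coefficients, whereas under $\rho$-mixing at any prescribed speed the cost can converge arbitrarily slowly. We also treat unbounded costs. For non-atomic marginals, the plan can be linearized along all independent estimators exactly when its population density is bounded. The proofs combine deterministic expansions with Maurey's version of Grothendieck's theorem for convergence in probability.
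\end{abstract}

\section{Introduction}

Let $\Omega$ be a Polish space and let $c:\Omega^2\to\R$ be a Borel cost. The \emph{entropic optimal transport cost} between probability measures $\mu$ and $\nu$ on $\Omega$ is
\begin{equation}\label{eq:EOT}
\rS(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma+\KL(\gamma\mid\mu\otimes\nu),
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings and $\KL(\gamma\mid R)=\int\log(d\gamma/dR)\,d\gamma$ is the relative entropy. The minimizer $\pi_{\mu,\nu}$ is the \emph{entropic plan}. Other regularization parameters are obtained by rescaling $c$. Since \cite{Cuturi}, these objects have been the usual computable substitutes for the optimal transport cost and plan.

In practice the marginals $P$ and $Q$ are replaced by estimators $P_n$ and $Q_n$, and one needs the law of the resulting error. We consider the three functionals
\begin{equation}\label{eq:three}
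\Theta(\mu,\nu)=\rS(\mu,\nu),\qquad
\Theta(\mu,\nu)=\int\eta\,d\pi_{\mu,\nu},\qquad
\Theta(\mu,\nu)=\E_{\pi_{\mu,\nu}}[\eta(X,Y)\mid X=x],
\end{equation}
where $\eta$ is a bounded Borel function and $x\in\Omega$. Gonz\'alez-Sanz and Hundrieser \cite[Theorem 1.1]{GH} showed that all three are asymptotically normal for every bounded Borel cost, when $P_n$ and $Q_n$ are the empirical measures of independent i.i.d.\ samples of comparable sizes. Their proof expands the estimator into $U$-statistics of growing order and relies on the i.i.d.\ structure throughout. It does not cover time series, Markov chain output, resampling schemes or quasi-Monte Carlo points. The usual tool for such data is the functional delta method, but it needs a Donsker class containing the dual potentials, which a measurable cost does not provide.

We show that no structure at all is needed within the samples. Let $P_n$ and $Q_n$ be arbitrary random probability measures and let $r_n\to\infty$. Our basic assumption is
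\begin{equation}\label{eq:T}\tag{T}
r_n\int h\,d(P_n-P)=\Op(1)\quad\text{and}\quad r_n\int h\,d(Q_n-Q)=\Op(1)\quad\text{for each bounded Borel }h .
\end{equation}
No uniformity in $h$ is assumed. Each functional in \eqref{eq:three} has a pair of bounded influence functions $(\varphi,\psi)$, given in Section~\ref{sec:prelim}, and we define the remainder $R_n$ by
\begin{equation}\label{eq:rem}
\Theta(P_n,Q_n)-\Theta(P,Q)=\int\varphi\,d(P_n-P)+\int\psi\,d(Q_n-Q)+R_n .
\end{equation}

\begin{Theorem}\label{thm:main}
Let $P_n$ and $Q_n$ be independent for each $n$.
\begin{enumerate}
\item If \eqref{eq:T} holds, then $R_n=\Op(r_n^{-2})$ for every bounded Borel cost and every functional in \eqref{eq:three}.
\item The following are equivalent.
\begin{enumerate}
\item Both $r_n\int h\,d(P_n-P)$ and $r_n\int h\,d(Q_n-Q)$ converge weakly, for each bounded Borel $h$.
\item $r_n(\Theta(P_n,Q_n)-\Theta(P,Q))$ converges weakly, for every bounded Borel cost and every functional in \eqref{eq:three}.
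\end{enumerate}
The limit in (b) is the convolution of the limits of $r_n\int\varphi\,d(P_n-P)$ and $r_n\int\psi\,d(Q_n-Q)$. The equivalence remains true if weak convergence is replaced by convergence to a centered normal law, or by stochastic boundedness.
\end{enumerate}
\end{Theorem}

For i.i.d.\ samples of sizes $n$ and $m$ with $m/(n+m)\to\lambda$, the choice $r_n=\sqrt{nm/(n+m)}$ recovers \cite[Theorem 1.1]{GH}. It also allows $\lambda\in\{0,1\}$ and improves the remainder from $o_p(r_n^{-1})$ to $\Op(r_n^{-2})$. The order $r_n^{-2}$ is optimal: for $c=0$ and $\eta(x,y)=h(x)h'(y)$, the remainder for the plan is $\int h\,d(P_n-P)\int h'\,d(Q_n-Q)$.

It is natural to ask whether the independence between $P_n$ and $Q_n$ can be removed as well. It cannot, and the next theorem says exactly what replaces it. For a kernel $k:\Omega^2\to\R$ put
\begin{equation}\label{eq:Delta}
\begin{aligned}
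\Delta_n(k)&=\iint k\,d(P_n-P)\,d(Q_n-Q),\\
\delta_n(k)^2&=\int\Big(\int k(x,\cdot)\,d(Q_n-Q)\Big)^2dP_n(x)+\int\Big(\int k(\cdot,y)\,d(P_n-P)\Big)^2dQ_n(y).
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:dep}
\begin{enumerate}
\item Let $P_n$ and $Q_n$ satisfy \eqref{eq:T}, with arbitrary dependence between them. The following are equivalent.
\begin{enumerate}
\item $R_n=o_p(r_n^{-1})$ for every bounded Borel cost and every functional in \eqref{eq:three}.
\item $R_n=o_p(r_n^{-1})$ for every bounded Borel cost and $\Theta=\rS$.
\item $|\Delta_n(k)|+\delta_n(k)^2=o_p(r_n^{-1})$ for every bounded Borel kernel $k$.
\end{enumerate}
\item Let $(X_i,Y_i)_{i\in\Z}$ be stationary with $X_i\sim P$, $Y_i\sim Q$ and summable $\beta$-mixing coefficients. Then the empirical measures of $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ satisfy \eqref{eq:T} and (c) with $r_n=\sqrt n$.
\item Let $(\rho_j)$ and $(\epsilon_n)$ be positive sequences with $\epsilon_n\to0$. There are a continuous cost on the Cantor set and a stationary sequence $(X_i,Y_i)$ with $\rho$-mixing coefficients at most $\rho_j$, such that each of $(X_i)$ and $(Y_i)$ is i.i.d.\ and the empirical measures satisfy
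\[
\Prob\big(\rS(P_n,Q_n)-\rS(P,Q)>\epsilon_n\big)\longrightarrow1 .
\]
\end{enumerate}
\end{Theorem}

When $(\rho_j)$ is summable, every bounded function of $(X_i,Y_i)$ in part 3 obeys the central limit theorem. Joint asymptotic normality of the two estimators therefore implies no rate at all for the entropic cost.

The boundedness of the cost can also be relaxed. Theorem~\ref{thm:unb} extends the three expansions to unbounded costs under a weighted form of \eqref{eq:T}, and it identifies the exact class of costs for which \eqref{eq:T} alone suffices for the plan.

The proofs have a deterministic and a probabilistic part. The first bounds $R_n$ by the quantities \eqref{eq:Delta} for a few non-random kernels. The second shows that \eqref{eq:T} and independence force $\Delta_n(k)=\Op(r_n^{-2})$ and $\delta_n(k)=\Op(r_n^{-1})$ for every bounded kernel. For i.i.d.\ samples this is a variance computation. Under \eqref{eq:T} there is no variance to compute, since the hypothesis concerns one function at a time and involves no moments. We obtain the missing second moment bound from Grothendieck's theorem.

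\subsection{Summary of applications}
Theorem~\ref{thm:main} turns any limit theorem for means of bounded functions into a limit theorem for entropic transport. In Section~\ref{sec:appl} we obtain central limit theorems for strongly mixing samples, non-Gaussian limits under long memory, bootstrap consistency, and a rate $o_p(n^{-1/2})$ for scrambled nets, all for measurable costs. Theorem~\ref{thm:unb} adds dependent samples for the quadratic cost between Gaussian laws and for unbounded metric costs.

\subsection{Related works}
For i.i.d.\ samples, weak limits were obtained on discrete spaces in \cite{KTM,HKM} and for smooth costs in \cite{MNW,dB,GLN,GKRS2}. Rigollet and Stromme \cite{RS} proved parametric rates for bounded measurable costs, and \cite{GH} added the weak limits. Our stability estimate \eqref{eq:stab} is a form of the strong concavity argument in empirical $L^2$ norms from \cite{RS}. The splitting of a test function into a separable part and an orthogonal part is taken from Harchaoui, Liu and Pal \cite{HLP}.

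The closest result for general estimators is due to Goldfeld, Kato, Rioux and Sadhu \cite{GKRS}. Their delta method accepts any estimator that satisfies a uniform central limit theorem over a suitable class of functions. For the squared Euclidean cost it gives a central limit theorem for $\rS$ with dependent data, as well as bootstrap consistency. Arenas-Velilla, Munk and Rodr\'iguez \cite{AMR} give limits for the plan that are uniform in $\eta$, for bounded continuous costs on locally compact spaces and under Donsker conditions. They remark that dependent data can be handled once the joint empirical process converges. Deb and Mukherjee \cite{DM} derive rates for the quadratic cost under mixing. All three works use regularity of the cost and uniform control of an empirical process, and Theorem~\ref{thm:main} uses neither. On the other hand, we do not address uniformity in $\eta$.

The quantities \eqref{eq:Delta} are degenerate $V$-statistics. Under $\beta$-mixing they can be bounded by Yoshihara's method \cite{Yoshihara}, which we use for part 2 of Theorem~\ref{thm:dep}. Under weaker dependence conditions one usually imposes regularity on the kernel \cite{DW,DS}, and even the law of large numbers can fail for measurable kernels \cite{Aaronson}.

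Our main tool, Theorem~\ref{thm:GT}, is a quantitative form of the known fact that operators from $C(K)$ into $L^0$ factor through Hilbert space. This fact is due to Maurey \cite{Maurey}, building on Nikishin \cite{Nikishin}, and it plays a similar role in stochastic integration \cite{Bichteler}. We give a direct proof that iterates the classical Gaussian truncation argument for Grothendieck's inequality; see \cite{Pisier} for background.

\subsection{Notation}
We write $\mu h=\int h\,d\mu$, $\|h\|_\mu=\|h\|_{L^2(\mu)}$, $(f\oplus g)(x,y)=f(x)+g(y)$ and $(f\otimes g)(x,y)=f(x)g(y)$. The space of bounded Borel functions with the supremum norm is $B(\Omega)$. For a kernel $k$ we set $k_1(x)=\int k(x,\cdot)\,dQ$ and $k_2(y)=\int k(\cdot,y)\,dP$. Given probability measures $\mu$ and $\nu$, we put
\[
\ell(\varphi,\psi)=(\mu-P)\varphi+(\nu-Q)\psi ,
\]
and we write $\Delta(k)$ and $\delta(k)$ for \eqref{eq:Delta} with $(\mu,\nu)$ in place of $(P_n,Q_n)$. The letter $K$ denotes constants that depend only on $\|c\|_\infty$ and $\|\eta\|_\infty$. Statements about quantities that may not be measurable are meant in outer probability.

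\section{Preliminaries}\label{sec:prelim}

In this section $c$ is bounded and $L=\|c\|_\infty$.

\begin{Proposition}[{\cite[Theorems 4.2 and 4.7]{Nutz}}]\label{prop:structure}
Problem \eqref{eq:EOT} has a unique minimizer. Its density with respect to $\mu\otimes\nu$ is $\xi_{\mu,\nu}=\exp(f_{\mu,\nu}\oplus g_{\mu,\nu}-c)$, where $f_{\mu,\nu},g_{\mu,\nu}\in B(\Omega)$ satisfy
\begin{equation}\label{eq:marg}
\int\xi_{\mu,\nu}(x,\cdot)\,d\nu=1=\int\xi_{\mu,\nu}(\cdot,y)\,d\mu\qquad\text{for all }x,y\in\Omega .
\end{equation}
These equations determine the potentials up to adding $(t,-t)$, and $\rS(\mu,\nu)=\mu f_{\mu,\nu}+\nu g_{\mu,\nu}$.
\end{Proposition}

By \eqref{eq:marg}, each potential has oscillation at most $2L$. Hence $\log\xi_{\mu,\nu}(x,\cdot)$ has oscillation at most $4L$, and
\begin{equation}\label{eq:xibound}
e^{-4L}\le\xi_{\mu,\nu}\le e^{4L}.
\end{equation}
As in \cite{GH}, the conditional expectation in \eqref{eq:three} is defined at every $x$ by
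\[
\pi_{\mu,\nu}(\eta\mid x)=\int\eta(x,\cdot)\,\xi_{\mu,\nu}(x,\cdot)\,d\nu .
\]
We drop the subscripts of $\pi,\xi,f,g$ when $(\mu,\nu)=(P,Q)$. Define
\[
\AQ\psi(x)=\int\xi(x,\cdot)\psi\,dQ,\qquad\AP\varphi(y)=\int\xi(\cdot,y)\varphi\,dP .
\]
The next lemma is proved in Appendix~\ref{app:prelim}.

\begin{Lemma}\label{lem:system}
Let $p,q\in B(\Omega)$ satisfy $Pp=Qq$. The system
\begin{equation}\label{eq:system}
\varphi+\AQ\psi=p,\qquad\psi+\AP\varphi=q
\end{equation}
has a solution with $\|\varphi\|_\infty+\|\psi\|_\infty\le K(\|p\|_\infty+\|q\|_\infty)$. Bounded solutions are unique up to adding $(t,-t)$.
\end{Lemma}

The \emph{influence functions} $(\varphi,\psi)$ in \eqref{eq:rem} are the following.
\begin{itemize}
\item For the cost, $(\varphi,\psi)=(f,g)$.
\item For $\pi_{\mu,\nu}(\eta)$, they solve \eqref{eq:system} with $(p,q)=((\eta\xi)_1,(\eta\xi)_2)$.
\item For $\pi_{\mu,\nu}(\eta\mid x)$, they solve \eqref{eq:system} with $(p,q)=(0,\zeta)$, where
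\[
\zeta=\big(\eta(x,\cdot)-\pi(\eta\mid x)\big)\,\xi(x,\cdot).
\]
Note that $Q\zeta=0$.
\end{itemize}
Up to additive constants, $\varphi=(I-\AQ\AP)^{-1}(p-\AQ q)$ and $\psi=(I-\AP\AQ)^{-1}(q-\AP p)$. For i.i.d.\ samples these give the asymptotic variances of \cite{GH}.

\section{Weak Limits}

\subsection{Second order terms}

The following theorem upgrades a bound in probability for scalar test functions to a second moment bound for Hilbert space valued ones. The exceptional event does not depend on the test function.

\begin{Theorem}\label{thm:GT}
Let $M$ be a random finite signed measure on $\Omega$, and let $t,\varepsilon>0$. Suppose that $\Prob(|Mh|>t)\le\varepsilon$ for all $h\in B(\Omega)$ with $|h|\le1$. Then there is an event $E\in\sigma(M)$ with $\Prob(E^c)\le17\varepsilon$ such that
\[
\E\Big[\one_E\Big\|\int h\,dM\Big\|^2\Big]\le2^{11}\,t^2\sup_{x}\|h(x)\|^2
\]
for every bounded Borel map $h$ from $\Omega$ into a separable Hilbert space.
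\end{Theorem}

To cover unbounded costs later, we state its consequence with weights. Let $w_1,w_2\ge1$ be real-valued Borel functions in $L^2(P)$ and $L^2(Q)$, respectively. We say that $(\mathrm T_w)$ holds if
\begin{itemize}
\item $r_n(P_n-P)h=\Op(1)$ for each Borel function $h$ with $|h|\le w_1$;
\item $P_nw_1^2$ is almost surely finite and converges in probability to $Pw_1^2$;
\item the same two conditions hold for $Q_n$, $Q$ and $w_2$.
\end{itemize}
For constant weights this is \eqref{eq:T}. Multiplying the weights by constants does not change the condition.

\begin{Proposition}\label{prop:second}
Let $P_n$ and $Q_n$ be independent and satisfy $(\mathrm T_w)$. For every $\varepsilon>0$ there is $t<\infty$ such that, for all $n$,
\begin{equation}\label{eq:equi}
\sup_{|h|\le w_1}\Prob\big(r_n|(P_n-P)h|>t\big)\le\varepsilon,\qquad
\sup_{|h|\le w_2}\Prob\big(r_n|(Q_n-Q)h|>t\big)\le\varepsilon .
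\end{equation}
Moreover, $\Delta_n(k)=\Op(r_n^{-2})$ and $\delta_n(k)=\Op(r_n^{-1})$ for every Borel kernel with $|k|\le w_1\otimes w_2$.
\end{Proposition}

Both results are proved in Section~\ref{sec:proofGT}.

\subsection{Entropic optimal transport cost}

The next two propositions are deterministic. They hold for bounded $c$ and all probability measures $\mu,\nu$. We write
\[
a(x)=\int\xi(x,\cdot)\,d\nu-1,\qquad b(y)=\int\xi(\cdot,y)\,d\mu-1,
\]
so that $\delta(\xi)^2=\|a\|_\mu^2+\|b\|_\nu^2$.

\begin{Proposition}\label{prop:cost}
One has
\[
\rS(\mu,\nu)-\rS(P,Q)=\ell(f,g)-\Delta(\xi)+J,\qquad\text{where}\quad\tfrac14e^{-4L}\delta(\xi)^2\le J\le e^{4L}\delta(\xi)^2 .
\]
\end{Proposition}

The lower bound on $J$ is what makes the criterion in Theorem~\ref{thm:dep} necessary.

\subsection{Expectation and conditional expectation under the plan}

\begin{Proposition}\label{prop:plan}
Let $\eta\in B(\Omega^2)$ and $x\in\Omega$.
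\begin{enumerate}
\item With the influence functions of the plan and $k=(\eta-\varphi\oplus\psi)\xi$,
\[
|\pi_{\mu,\nu}(\eta)-\pi(\eta)-\ell(\varphi,\psi)|\le|\Delta(k)|+K\big(\delta(k)^2+\delta(\xi)^2\big).
\]
\item With the influence functions of the conditional expectation and $k=(\varphi\oplus\psi)\xi$,
\[
|\pi_{\mu,\nu}(\eta\mid x)-\pi(\eta\mid x)-\ell(\varphi,\psi)|\le K\big(|\Delta(k)|+\delta(k)^2+\delta(\xi)^2+a(x)^2+\ell(\varphi,\psi)^2\big).
\]
\end{enumerate}
\end{Proposition}

\subsection{Unbounded costs}\label{sec:unb}

Now let $c:\Omega^2\to\R$ be any Borel cost for which there are Borel functions $f,g:\Omega\to\R$ such that $\xi=\exp(f\oplus g-c)$ satisfies \eqref{eq:marg} for $(P,Q)$.

Let $\mu,\nu$ be such that the measure $R=\xi\cdot(\mu\otimes\nu)$ is finite and some coupling has finite entropy relative to $R$. By \cite[Theorem 2.1]{Nutz}, $\KL(\cdot\mid R)$ then has a unique minimizer $\pi_{\mu,\nu}$ in $\Pi(\mu,\nu)$, and $d\pi_{\mu,\nu}/dR=e^{u\oplus v}$ for real-valued Borel functions $u,v$. This is always the case for finitely supported measures. If $f$, $g$ and $c$ are integrable under all couplings, then $\pi_{\mu,\nu}$ is the minimizer of \eqref{eq:EOT}, and
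\begin{equation}\label{eq:SKL}
\rS(\mu,\nu)=\mu f+\nu g+\KL(\pi_{\mu,\nu}\mid R).
\end{equation}
We put
\[
\pi_{\mu,\nu}(\eta\mid x)=\frac{\nu\big(\eta(x,\cdot)\,\xi(x,\cdot)\,e^v\big)}{\nu\big(\xi(x,\cdot)\,e^v\big)} .
\]
For bounded costs these definitions agree with the earlier ones. The influence functions are defined as in Section~\ref{sec:prelim}, and their existence is part of the next theorem.

\begin{Theorem}\label{thm:unb}
Let $P_n$ and $Q_n$ be independent, satisfy $(\mathrm T_w)$, and be such that $\pi_{P_n,Q_n}$ is defined. Suppose that $\xi\le w_1\otimes w_2$. Then $R_n=o_p(r_n^{-1})$ holds
\begin{enumerate}
\item for $\pi_{\mu,\nu}(\eta)$, for every $\eta\in B(\Omega^2)$;
\item for $\rS$, if $|f|\le w_1$, $|g|\le w_2$ and $|c|\le w_1\oplus w_2$;
\item for $\pi_{\mu,\nu}(\eta\mid x)$, for every $\eta\in B(\Omega^2)$, if there is a Borel set $D$ with $P(D)>0$ such that $c(x',y)-c(x,y)\le\log w_2(y)$ for all $x'\in D$ and $y\in\Omega$.
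\end{enumerate}
In particular, if $\xi$ is bounded, then conclusion 1 holds under \eqref{eq:T}. Conversely, if $\xi$ is unbounded and $P,Q$ have no atoms, then for every $r_n\to\infty$ conclusion 1 fails for some non-random $P_n,Q_n$ satisfying \eqref{eq:T}.
\end{Theorem}

The proof is in Appendix~\ref{app:unb}. For unbounded weights, and in parts 2 and 3, we claim only that the conditions are sufficient.

\subsection{Proofs for weak limits}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Put $\hat\xi=\xi_{\mu,\nu}$, $u=f_{\mu,\nu}-f$ and $v=g_{\mu,\nu}-g$, so that $\hat\xi=e^{u\oplus v}\xi$. Shift the potentials so that $\mu u=\nu v$. By \eqref{eq:xibound} we have $|u\oplus v|\le8L$. Integrating this gives $|\mu u|\le4L$ and then $|u|,|v|\le12L$.

Let $N_0^2=\|u\|_\mu^2+\|v\|_\nu^2$. The marginal equations give
\[
I:=\int(\hat\xi-\xi)(u\oplus v)\,d(\mu\otimes\nu)=-\mu(ua)-\nu(vb)\le\delta(\xi)N_0 .
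\]
By \eqref{eq:xibound} and the mean value theorem, the integrand is at least $e^{-4L}(u\oplus v)^2$. Since $\mu u\cdot\nu v\ge0$, we get $I\ge e^{-4L}N_0^2$. Therefore
\begin{equation}\label{eq:stab}
N_0\le e^{4L}\delta(\xi),\qquad I\le e^{4L}\delta(\xi)^2 .
\end{equation}

Let $J=\int(\hat\xi\log(\hat\xi/\xi)-\hat\xi+\xi)\,d(\mu\otimes\nu)$. Since $\int\xi\,d(\mu\otimes\nu)=1+\Delta(\xi)$,
\[
\rS(\mu,\nu)-\mu f-\nu g=\int(u\oplus v)\,\hat\xi\,d(\mu\otimes\nu)=J-\Delta(\xi).
\]
This is the asserted identity. The difference $I-J$ is the integral of $\xi\log(\xi/\hat\xi)-\xi+\hat\xi\ge0$, so $J\le I$. By Taylor's formula and \eqref{eq:xibound}, $J\ge\frac12e^{-4L}\|\hat\xi-\xi\|_{\mu\otimes\nu}^2$. Finally, $a$ and $b$ are the partial integrals of $\xi-\hat\xi$, so Jensen's inequality gives $\delta(\xi)^2\le2\|\hat\xi-\xi\|^2_{\mu\otimes\nu}$.
\end{proof}

For functions $U,V$ on $\Omega$ define
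\begin{equation}\label{eq:Lambda}
N^2=\|U-1\|_\mu^2+\|V-1\|_\nu^2,\qquad\Lambda(p,q)=\mu(pU)-Pp+\nu(qV)-Qq .
\end{equation}

\begin{Lemma}\label{lem:expand}
For every kernel $k$ for which the terms below are defined,
\[
\Big|\int k\,(U\otimes V)\,d(\mu\otimes\nu)-\int k\,d(P\otimes Q)-\Lambda(k_1,k_2)\Big|\le|\Delta(k)|+N\delta(k)+N^2\|k\|_{\mu\otimes\nu}.
\]
\end{Lemma}

\begin{proof}
Write $U\otimes V=1+(U-1)\oplus(V-1)+(U-1)\otimes(V-1)$. The first term contributes $\int k\,d(P\otimes Q)+\ell(k_1,k_2)+\Delta(k)$. The second contributes $\mu((U-1)k_1)+\nu((V-1)k_2)$, with an error of at most $N\delta(k)$ by the Cauchy--Schwarz inequality. The third contributes at most $N^2\|k\|_{\mu\otimes\nu}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plan}]
Take $U=e^u$ and $V=e^v$, with $u,v$ as in the proof of Proposition~\ref{prop:cost}. They are bounded by $e^{12L}$, and $N\le K\delta(\xi)$ by \eqref{eq:stab}. For $\chi\in B(\Omega^2)$ define the linear functional
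\begin{equation}\label{eq:cE}
\cE(\chi)=\pi_{\mu,\nu}(\chi)-\pi(\chi)-\Lambda\big((\chi\xi)_1,(\chi\xi)_2\big).
\end{equation}
Lemma~\ref{lem:expand} with $k=\chi\xi$ gives
\begin{equation}\label{eq:cEbound}
|\cE(\chi)|\le|\Delta(\chi\xi)|+K\delta(\xi)\,\delta(\chi\xi)+K\|\chi\|_\infty\,\delta(\xi)^2 .
\end{equation}
Let $(\varphi,\psi)$ solve \eqref{eq:system} and take $\chi=\varphi\oplus\psi$. Then $((\chi\xi)_1,(\chi\xi)_2)=(p,q)$. Since both plans are couplings, $\pi_{\mu,\nu}(\chi)-\pi(\chi)=\ell(\varphi,\psi)$. Thus
\begin{equation}\label{eq:key}
\Lambda(p,q)=\ell(\varphi,\psi)-\cE(\varphi\oplus\psi).
\end{equation}

For the plan, \eqref{eq:cE} and \eqref{eq:key} give $\pi_{\mu,\nu}(\eta)-\pi(\eta)=\ell(\varphi,\psi)+\cE(\eta-\varphi\oplus\psi)$. Part 1 now follows from \eqref{eq:cEbound}.

For the conditional expectation, $\Lambda(0,\zeta)=\nu(\zeta V)$, and hence
\[
\pi_{\mu,\nu}(\eta\mid x)-\pi(\eta\mid x)=U(x)\,\nu(\zeta V)=U(x)\big(\ell(\varphi,\psi)-\cE(\varphi\oplus\psi)\big).
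\]
By \eqref{eq:marg}, $1/U(x)=1+a(x)+\nu(\xi(x,\cdot)(V-1))$. So $|U(x)-1|\le K(|a(x)|+\delta(\xi))$, and part 2 follows from \eqref{eq:cEbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:cost} and~\ref{prop:plan} with $(\mu,\nu)=(P_n,Q_n)$. The kernels that occur are bounded and non-random, so Proposition~\ref{prop:second} with constant weights applies to them. Moreover $a(x)=(Q_n-Q)\xi(x,\cdot)$ and $\ell(\varphi,\psi)$ are $\Op(r_n^{-1})$ by \eqref{eq:T}. This proves part 1.

In each of the three versions of part 2, condition (a) implies \eqref{eq:T}. Then (b) and the form of the limit follow from part 1 and the independence of the two linear terms. For the converse, note that $\rS(\mu,\nu)=\mu h$ when $c(x,y)=h(x)$, and $\rS(\mu,\nu)=\nu h$ when $c(x,y)=h(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dep}, part 1]
Propositions~\ref{prop:cost} and~\ref{prop:plan} show that (c) implies (a), and (a) contains (b).

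Assume (b). For a bounded kernel $k$ let $k^\circ=k-k_1\oplus k_2+\int k\,d(P\otimes Q)$. Then
\[
\Delta_n(k)=\Delta_n(k^\circ),\qquad\delta_n(k)\le\delta_n(k^\circ)+|(P_n-P)k_1|+|(Q_n-Q)k_2| .
\]
By \eqref{eq:T} and scaling, it suffices to prove (c) for kernels with $k_1=k_2=0$ and $|k|\le1/2$. The costs $c_\pm=-\log(1\pm k)$ then have potentials $f=g=0$ and densities $\xi=1\pm k$. By Proposition~\ref{prop:cost} their remainders are $J_\pm\mp\Delta_n(k)$, where $J_\pm$ lies between two positive multiples of $\delta_n(k)^2$. Both remainders are $o_p(r_n^{-1})$. Adding them gives $\delta_n(k)^2=o_p(r_n^{-1})$, and then $\Delta_n(k)=o_p(r_n^{-1})$ as well.
\end{proof}

Parts 2 and 3 of Theorem~\ref{thm:dep} are proved in Appendix~\ref{app:dep}.

\section{Applications}\label{sec:appl}

Except in Section~\ref{sec:exunb}, the cost is bounded and Borel, and $\Theta$ is any functional in \eqref{eq:three}.

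\subsection{Weakly dependent samples}
For a bounded stationary sequence $(Z_i)$ with summable strong mixing coefficients, the normalized sums converge to a centered normal law with variance $\tau^2(Z)=\sum_{j\in\Z}\operatorname{Cov}(Z_0,Z_j)$ \cite[Theorem 18.5.4]{IL}. Theorems~\ref{thm:main} and~\ref{thm:dep} therefore give the following.

\begin{Corollary}
Let $(X_i)$ and $(Y_j)$ be stationary with marginals $P$ and $Q$, and let $P_n,Q_m$ be their empirical measures.
\begin{enumerate}
\item Suppose the two sequences are independent and have summable strong mixing coefficients. If $n,m\to\infty$ with $m/(n+m)\to\lambda\in[0,1]$, then
\[
\sqrt{\tfrac{nm}{n+m}}\,\big(\Theta(P_n,Q_m)-\Theta(P,Q)\big)\xrightarrow{\;w\;}\mathcal N\big(0,\lambda\tau^2(\varphi(X))+(1-\lambda)\tau^2(\psi(Y))\big).
\]
\item If the sequence of pairs $(X_i,Y_i)$ is stationary with summable $\beta$-mixing coefficients, then
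\[
\sqrt n\,\big(\Theta(P_n,Q_n)-\Theta(P,Q)\big)\xrightarrow{\;w\;}\mathcal N\big(0,\tau^2(\varphi(X)+\psi(Y))\big).
\]
\end{enumerate}
\end{Corollary}

The case $Y_i=X_i$ of part 2 covers the term $\rS(P_n,P_n)$ in the Sinkhorn divergence.

\subsection{Long memory}
Let $X_i=G(Z_i)$, where $(Z_i)$ is a stationary standard Gaussian sequence with $\operatorname{Cov}(Z_0,Z_j)\sim j^{-\vartheta}$ and $\vartheta>0$. Let $d$ be the least Hermite rank of the centered functions $h\circ G$, $h\in B(\Omega)$, and suppose that $d\vartheta<1$. By \cite{DobMaj,Taqqu}, $n^{d\vartheta/2}(P_n-P)h$ converges weakly to a multiple of a Hermite variable of order $d$, for each $h\in B(\Omega)$. If $Q_n$ comes from an independent i.i.d.\ sample of size $n$, Theorem~\ref{thm:main} shows that $n^{d\vartheta/2}(\Theta(P_n,Q_n)-\Theta(P,Q))$ has the limit corresponding to $h=\varphi$. This limit is not Gaussian when $d\ge2$ and $\varphi\circ G$ has rank $d$.

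\subsection{Bootstrap}
Let $P_n^*$ and $Q_n^*$ be resampled estimators. Assume that the first sample together with $P_n^*$ is independent of the second sample together with $Q_n^*$.

\begin{Corollary}
Suppose that, for each $h\in B(\Omega)$, $r_n(P_n-P)h$ converges weakly and the conditional law of $r_n(P_n^*-P_n)h$ given the data converges in probability to the same limit. Suppose the same for $Q_n$ and $Q_n^*$. Then the conditional law of $r_n(\Theta(P_n^*,Q_n^*)-\Theta(P_n,Q_n))$ converges in probability to the weak limit of $r_n(\Theta(P_n,Q_n)-\Theta(P,Q))$.
\end{Corollary}

\begin{proof}
Both $(P_n,Q_n)$ and $(P_n^*,Q_n^*)$ satisfy \eqref{eq:T}. Subtracting their expansions, the statistic equals $r_n(P_n^*-P_n)\varphi+r_n(Q_n^*-Q_n)\psi+o_p(1)$. The first two terms are conditionally independent given the data. The last is also negligible conditionally, by Markov's inequality applied to its conditional tail probabilities.
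\end{proof}

Thus the ordinary, Bayesian and block bootstraps are valid for entropic transport whenever they are valid for means of bounded functions.

\subsection{Randomized quasi-Monte Carlo}
Let $P$ and $Q$ be Borel images of the uniform law on a unit cube. Let $P_n$ and $Q_n$ be the images of two independently scrambled $(0,j,s)$-nets in a fixed base, each with $n$ points. Owen \cite{Owen} showed that the resulting estimate of any square-integrable function is unbiased with variance $o(1/n)$. Theorem~\ref{thm:main} gives $\Theta(P_n,Q_n)-\Theta(P,Q)=o_p(n^{-1/2})$, however rough the cost is.

\subsection{Quadratic and metric costs}\label{sec:exunb}
Consider two independent stationary sequences with summable $\rho$-mixing coefficients. They satisfy the ergodic theorem and the central limit theorem for every square-integrable function \cite{Ibragimov}. So $(\mathrm T_w)$ holds with $r_n=\sqrt n$ for all square-integrable weights. In the next two examples all hypotheses of Theorem~\ref{thm:unb} hold for a large constant $C$, and the three functionals are asymptotically normal.

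First, let $c=d$ be the metric of $\Omega$, and let $e^{2d(\cdot,o)}$ be integrable under $P$ and $Q$ for some $o\in\Omega$. The potentials are $1$-Lipschitz and $c\ge0$, so we may take $w_1=w_2=Ce^{d(\cdot,o)}$.

Second, let $P,Q$ be nondegenerate Gaussian laws on a Euclidean space and let $c(x,y)=|x-y|^2/\epsilon$ with any $\epsilon>0$. The plan is a nondegenerate Gaussian law and the potentials are quadratic \cite{Janati}. In canonical coordinates, with canonical correlations $\varrho_i\in(0,1)$,
\[
\xi(x,y)=\prod_i\frac1{\sqrt{1-\varrho_i^2}}\exp\Big(\frac{2\varrho_ix_iy_i-\varrho_i^2(x_i^2+y_i^2)}{2(1-\varrho_i^2)}\Big)\le Ce^{\kappa(|x|^2+|y|^2)},
\]
where $\kappa=\max_i\varrho_i/(2+2\varrho_i)<1/4$. The weights $w_1=w_2=Ce^{\kappa|\cdot|^2}$ are square-integrable, and $D$ can be any ball.

\section{Proof of the Bounds for Second Order Terms}\label{sec:proofGT}

The proofs of Theorem~\ref{thm:GT} and Proposition~\ref{prop:second} take four steps.
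\begin{enumerate}
\item \emph{A random test function.} We detect the norm of a vector integral with one bounded random scalar function.
\item \emph{From tails to second moments.} A minimax argument removes a single exceptional event.
\item \emph{Uniform boundedness.} Baire's theorem makes the hypothesis uniform in the test function.
\item \emph{Bounds for the kernels.} We apply Theorem~\ref{thm:GT} to each estimator, with the randomness of one serving as the Hilbert space for the other.
\end{enumerate}

\subsection*{Step 1 - A random test function}

\begin{Lemma}\label{lem:random}
Let $h$ be a Borel map from $\Omega$ into the unit ball of a separable Hilbert space. There is a jointly measurable random function $H:\Omega\to[-1,1]$ such that, for every non-random finite signed measure $M$,
\[
\Prob\Big(|MH|\ge\frac1{32}\Big\|\int h\,dM\Big\|\Big)\ge\frac18 .
\]
\end{Lemma}

\begin{proof}
Let $\gamma$ be the law of a sequence $z=(z_i)$ of independent standard normal variables. For a map $h$ as in the statement, fix an orthonormal basis $(e_i)$ and put
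\[
G_h(z,x)=\sum_iz_i\langle h(x),e_i\rangle,
\]
with value $0$ where the series diverges. This function is jointly measurable, and $G_h(\cdot,x)$ is centered normal with variance $\|h(x)\|^2\le1$. By Fubini's theorem, $MG_h$ is almost surely defined and is centered normal with variance $\|\int h\,dM\|^2$.

Let $B_h$ be $G_h$ clipped to $[-8,8]$. Since $|G_h-B_h|\le G_h^2/32$,
\[
\|(G_h-B_h)(\cdot,x)\|_{L^2(\gamma)}\le\sqrt3/32\le1/16 .
\]
We can therefore define recursively
\[
h_0=h,\qquad h_{j+1}(x)=16\,(G_{h_j}-B_{h_j})(\cdot,x)\in L^2(\gamma).
\]
Each $h_j$ takes values in the unit ball of a separable Hilbert space. It is weakly measurable by Fubini's theorem, and hence Borel. With independent uniform signs $\sigma_j$, independent of $z$, set
\[
H=\frac1{16}\sum_{j\ge0}\sigma_j2^{-j}B_{h_j}.
\]
Then $|H|\le1$.

Fix $M$ and let $s_j=\|\int h_j\,dM\|$. We may assume $s_0>0$. Since $s_j\le|M|(\Omega)$ for all $j$, some index $j$ maximizes $2^{-j}s_j$. For this index, $s_{j+1}\le2s_j$ and $2^{-j}s_j\ge s_0$.

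The variable $M(G_{h_j}-B_{h_j})$ has $L^2$ norm $s_{j+1}/16\le s_j/8$. By Chebyshev's inequality its absolute value exceeds $s_j/2$ with probability at most $1/16$. On the other hand, $|MG_{h_j}|\ge s_j$ with probability at least $5/16$. Hence $|MB_{h_j}|\ge s_j/2$ with probability at least $1/4$.

Given $z$ and the other signs, at least one of the two values of $\sigma_j$ yields $|MH|\ge2^{-j}|MB_{h_j}|/16$. So with probability at least $1/8$ we have $|MH|\ge2^{-j}s_j/32\ge s_0/32$.
\end{proof}

\subsection*{Step 2 - From tails to second moments}

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
It suffices to consider maps $h$ into the unit ball of $\ell^2$. Take $H$ from Lemma~\ref{lem:random}, independent of $M$. Conditioning first on $M$ and then on $H$ gives
\begin{equation}\label{eq:tail}
\Prob\Big(\Big\|\int h\,dM\Big\|>32t\Big)\le8\,\Prob(|MH|>t)\le8\varepsilon .
\end{equation}

Choose $T$ such that $E_0=\{|M|(\Omega)\le T\}$ has probability at least $1-\varepsilon$. Let $\mathcal Z$ be the set of all variables $\one_{E_0}\|\int h\,dM\|^2$. These variables are bounded by $T^2$. The set $\mathcal Z$ is convex, because $(\sqrt\lambda\,h,\sqrt{1-\lambda}\,h')$ maps into the unit ball of $\ell^2\oplus\ell^2\cong\ell^2$.

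Let $\mathcal W$ be the set of $\sigma(M)$-measurable variables $W$ with $0\le W\le1$ and $\E W\ge1-8\varepsilon$. It is convex and weakly compact in $L^2$. For each $Z\in\mathcal Z$, the variable $W=\one\{Z\le2^{10}t^2\}$ lies in $\mathcal W$ by \eqref{eq:tail}, and $\E[WZ]\le2^{10}t^2$. The minimax theorem \cite{Sion}, applied to the bilinear form $\E[WZ]$, gives one $W\in\mathcal W$ with
\[
\E[WZ]\le2^{10}t^2\qquad\text{for all }Z\in\mathcal Z .
\]
Put $E=E_0\cap\{W\ge1/2\}$. By Markov's inequality $\Prob(E^c)\le\varepsilon+16\varepsilon$. Since $\one_E\le2W\one_{E_0}$, the theorem follows.
\end{proof}

\subsection*{Step 3 - Uniform boundedness}

Assume the hypotheses of Proposition~\ref{prop:second}, and define the random finite signed measures
\[
M_n=r_nw_1\cdot(P_n-P),\qquad M_n'=r_nw_2\cdot(Q_n-Q).
\]
Fix $\varepsilon>0$. The sets
\[
\mathcal C_j=\{h\in B(\Omega):\Prob(|M_nh|>j)\le\varepsilon/2\text{ for all }n\},\qquad j\ge1,
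\]
are closed by Fatou's lemma, and they cover $B(\Omega)$ by $(\mathrm T_w)$. By Baire's theorem some $\mathcal C_j$ contains a closed ball, with center $h_0$ and radius $\varrho>0$. For $|h|\le1$, writing $\varrho h=(h_0+\varrho h)-h_0$ gives $\Prob(|M_nh|>2j/\varrho)\le\varepsilon$. The same argument applies to $M_n'$. This proves \eqref{eq:equi}.

\subsection*{Step 4 - Bounds for the kernels}

Take $t$ from \eqref{eq:equi} and put $C=2^{11}t^2$. Let $E_n\in\sigma(P_n)$ and $E_n'\in\sigma(Q_n)$ be the events that Theorem~\ref{thm:GT} provides for $M_n$ and $M_n'$. Let $\tilde k=k/(w_1\otimes w_2)$, so that $|\tilde k|\le1$, and define
\[
h_n(x)=\one_{E_n'}\int\tilde k(x,\cdot)\,dM_n' .
\]
The scalar case of Theorem~\ref{thm:GT} gives $\E[h_n(x)^2]\le C$ for every $x$. By independence,
\[
\E\Big[\one_{E_n'}\,r_n^2\int\Big(\int k(x,\cdot)\,d(Q_n-Q)\Big)^2dP_n(x)\,\Big|\,P_n\Big]=\int w_1(x)^2\,\E[h_n(x)^2]\,dP_n(x)\le C\,P_nw_1^2 .
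\]
The second term of $\delta_n(k)^2$ is treated symmetrically.

Next, regard $h_n$ as a non-random map from $\Omega$ into the Hilbert space of square-integrable $\sigma(Q_n)$-measurable variables. This space is separable because $\sigma(Q_n)$ is countably generated. The map is Borel and bounded by $\sqrt C$. Since $r_n^2\Delta_n(k)=(M_n\otimes M_n')\tilde k$, independence and Theorem~\ref{thm:GT} give
\[
\E\big[\one_{E_n\cap E_n'}\,r_n^4\Delta_n(k)^2\big]=\E\Big[\one_{E_n}\Big\|\int h_n\,dM_n\Big\|^2\Big]\le C^2 .
\]
We have $\Prob(E_n\cap E_n')\ge1-34\varepsilon$, and $\varepsilon$ is arbitrary. Markov's inequality completes the proof of Proposition~\ref{prop:second}.\qed

\begin{Remark}
The argument is non-asymptotic. Let $\mu,\nu$ be independent random probability measures such that $|(\mu-P)h|$ and $|(\nu-Q)h|$ each exceed $t$ with probability at most $\varepsilon$, for all $|h|\le1$. Step 4 and Propositions~\ref{prop:cost} and~\ref{prop:plan} show that, for a bounded cost, each of the three remainders exceeds $\lambda t^2$ in absolute value with probability at most $34\varepsilon+K/\lambda$. This bound is uniform in $P$, $Q$ and $x$.
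\end{Remark}

\appendix

\section{Omitted proof of Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:system}]
By \eqref{eq:marg}, $\AP$ and $\AQ$ are Markov operators with $P(\AQ h)=Qh$ and $Q(\AP h)=Ph$. By \eqref{eq:xibound}, each contracts the oscillation by the factor $1-e^{-4L}$. The terms of the series
\[
\varphi=\sum_{j\ge0}(\AQ\AP)^j(p-\AQ q)
\]
have $P$-mean zero, so their supremum norms are at most their oscillations. The series therefore converges uniformly at a geometric rate. Together with $\psi=q-\AP\varphi$ it solves \eqref{eq:system} and obeys the stated bound. A bounded solution of the homogeneous system satisfies $\varphi=\AQ\AP\varphi$, so $\varphi$ is constant and $\psi=-\varphi$.
\end{proof}

\section{Omitted proofs for paired samples}\label{app:dep}

\begin{proof}[Proof of Theorem~\ref{thm:dep}, part 2]
The coefficient $\beta_d$ is the total variation distance between the joint law of the past and the future at distance $d$ and the product of their laws. We set $\beta_0=1$. Making the past and the future independent changes the expectation of a function bounded by $1$ by at most $2\beta_d$. In particular, the covariances of bounded functions are summable, which gives \eqref{eq:T}.

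As in part 1, we may assume $k_1=k_2=0$ and $|k|\le1$. Then
\[
\E\Delta_n(k)^2=n^{-4}\sum_{i,j,i',j'}\E[k(X_i,Y_j)\,k(X_{i'},Y_{j'})].
\]
Order the four indices. Let $d$ be the larger of the gap between the two smallest and the gap between the two largest. If $d\ge1$, replacing the isolated observation by an independent copy makes the expectation zero. So each term is at most $2\beta_d$ in absolute value. At most $48(d+1)n^2$ quadruples have a given $d$. By dominated convergence,
\[
\E\Delta_n(k)^2\le96\,n^{-2}\sum_{d<n}(d+1)\beta_d=o(1/n).
\]

The first term of $\delta_n(k)^2$ has expectation $n^{-3}\sum_{i,j,l}\E[k(X_i,Y_j)k(X_i,Y_l)]$. One of $j,l$ is the smallest or the largest of the three indices and has distance at least $|j-l|/2$ from the other two. Each term is thus at most $2\beta_{\lceil|j-l|/2\rceil}$, and the expectation is $O(1/n)$. The second term is symmetric. This proves (c).
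\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dep}, part 3]
After decreasing the $\rho_j$, we may assume that $(\rho_j)_{j\ge0}$ is non-increasing and summable with values in $(0,1)$.

\emph{The process.} Let $\Omega=\{\pm1\}^{\Z\times\mathbb N}$, a compact group under coordinatewise multiplication, and let $P=Q$ be the uniform law. Take independent signs $X_i(k,l)$ with mean $0$ and $\sigma_j(k,l)$ with mean $\rho_{|k|}$, and put
\[
Y_j(k,l)=X_{j-k}(k,l)\,\sigma_j(k,l).
\]
The couples $(X_{j-k}(k,l),Y_j(k,l))$, indexed by $(j,k,l)$, are independent. Each consists of two uniform signs with correlation $\rho_{|k|}$. So $(X_i,Y_i)$ is stationary, and each of $(X_i)$ and $(Y_i)$ is i.i.d.\ with law $P$.

The maximal correlation of a family of independent pairs is the supremum of the individual maximal correlations \cite{CF,Witsenhausen}. Hence the maximal correlation between two disjoint sets of coordinates is at most the supremum of $\rho_{|k|}$ over the couples that have one member in each set. A couple split between the past and the future at distance $d$ has $|k|\ge d$. The $\rho$-mixing coefficient at distance $d$ is therefore at most $\rho_d$.

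\emph{The cost.} By the law of large numbers there is, for each $k\in\Z$, a set $A_k\subset\Omega$ with the following properties. It depends on finitely many coordinates $z(k,l)$, it satisfies $P(A_k)\le2^{-|k|-3}$, and it has probability at least $7/8$ when these coordinates are independent with mean $\rho_{|k|}$.

Choose a non-increasing sequence $\lambda_n\in(0,1]$ that tends to $0$ and satisfies $\lambda_n\ge\max(6\epsilon_n,n^{-1/4})$ for large $n$. Define
\[
F=\sup_{k\in\Z}\lambda_{|k|}\one_{A_k},\qquad c(x,y)=-\log\big(1-F(xy)/2\big).
\]
The function $F$ is a uniform limit of continuous functions, so $c$ is continuous. Both partial integrals of $e^{-c}$ are constant, so $\rS(P,Q)=-\log(1-PF/2)$. Put $T_n=n^{-2}\sum_{i,j\le n}F(X_iY_j)$. The Gibbs inequality $\rS(\mu,\nu)\ge-\log\int e^{-c}\,d(\mu\otimes\nu)$ and convexity give
\begin{equation}\label{eq:lower}
\rS(P_n,Q_n)-\rS(P,Q)\ge(T_n-PF)/2 .
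\end{equation}

\emph{The bias.} Let $k=j-i$. The coordinates of $X_iY_j$ are independent. Those in row $k$ have mean $\rho_{|k|}$, and all others are uniform. Let $F_k$ be the supremum defining $F$ with the $k$-th term omitted. Then $F=F_k+\one_{A_k}(\lambda_{|k|}-F_k)_+$. Moreover $F_k$ does not depend on row $k$, and $P(F_k=0)\ge5/8$. Hence
\[
\E F(X_iY_j)-PF\ge\Big(\frac78-\frac18\Big)\frac58\,\lambda_{|k|}\ge\frac{15}{32}\lambda_n .
\]

\emph{The variance.} If $i\ne i'$ and $j\ne j'$, the couples split between $(X_i,Y_j)$ and $(X_{i'},Y_{j'})$ have $k\in\{j'-i,\,j-i'\}$. So
\[
|\operatorname{Cov}(F(X_iY_j),F(X_{i'}Y_{j'}))|\le\rho_{|j'-i|}+\rho_{|j-i'|}.
\]
There are at most $2n^3$ other quadruples, so $\operatorname{Var}T_n=O(1/n)$. Since $\sqrt n\,\lambda_n\to\infty$, we have $T_n-PF>\lambda_n/3$ with probability tending to one. The claim follows from \eqref{eq:lower}.
\end{proof}

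\section{Omitted proof for unbounded costs}\label{app:unb}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
In Steps 1 to 5 we take $(\mu,\nu)=(P_n,Q_n)$ and write $\delta=\delta_n(\xi)$. By Proposition~\ref{prop:second}, $\delta=\Op(r_n^{-1})$. The symbol $\lesssim$ denotes inequality up to a non-random constant.

Condition $(\mathrm T_w)$ gives $P_n(w_1^2\one\{w_1>T\})\to P(w_1^2\one\{w_1>T\})$ in probability, for every $T$. By truncation this has two consequences, and the same holds for $Q_n$.
\begin{itemize}
\item[(U1)] $P_nh\to Ph$ in probability whenever $|h|\lesssim w_1^2$.
\item[(U2)] If $0\le\mu'\le P_n$ has total mass $m=\Op(r_n^{-2})$, then $\mu'w_1=o_p(r_n^{-1})$.
\end{itemize}
For (U2), use $\mu'w_1\le Tm+\big(m\,P_n(w_1^2\one\{w_1>T\})\big)^{1/2}$.

\medskip\emph{Step 1 - Spectral gap.}
Let $s$ be the norm of the integral operator with kernel $\xi-1$ from $L^2(Q)$ to $L^2(P)$. This operator is Hilbert--Schmidt, so its norm is attained, and $s\le1$ by Jensen's inequality. If $s=1$, there are centered functions $F,G$ of unit norm with $\int F\otimes G\,d\pi=1$. Then $F(x)=G(y)$ holds $\pi$-almost surely. Since $\xi>0$, it also holds $P\otimes Q$-almost surely, which is impossible. Thus $s<1$.

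Let $|p|\lesssim w_1$, $|q|\lesssim w_2$ and $Pp=Qq$. The series in Appendix~\ref{app:prelim} converges in $L^2(P)$ to a function $\varphi_0$. Define $\psi=q-\AP\varphi_0$ and $\varphi=p-\AQ\psi$ everywhere. Then $\varphi=\varphi_0$ almost surely, so \eqref{eq:system} holds everywhere. Square-integrable solutions are unique up to adding $(t,-t)$, since $s<1$. The bounds
\begin{equation}\label{eq:smooth}
|\AQ h|\le\|w_2\|_Q\|h\|_Q\,w_1,\qquad|\AP h|\le\|w_1\|_P\|h\|_P\,w_2
\end{equation}
show that $|\varphi|\lesssim w_1$ and $|\psi|\lesssim w_2$. This provides the influence functions.

Let $s_n$ be the norm of the operator with kernel $\xi-1$ from $L^2(Q_n)$ to $L^2(P_n)$. We claim that $s_n\le s+o_p(1)$. Given $\varepsilon>0$, choose a kernel $k$ that is constant on the products of the cells of a finite partition and satisfies $\|\xi-1-k\|_{P\otimes Q}\le\varepsilon$. The operator norm of $k$ is a continuous function of the cell probabilities, so under $(P_n,Q_n)$ it is at most $s+\varepsilon+o_p(1)$.

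For a bounded kernel $H$, Proposition~\ref{prop:second} gives
\[
(P_n\otimes Q_n-P\otimes Q)H=\ell(H_1,H_2)+\Delta_n(H)=o_p(1).
\]
By (U1) and truncation, the left side is also $o_p(1)$ when $|H|\lesssim w_1^2\otimes w_2^2$. Taking $H=(\xi-1-k)^2$ yields $s_n\le s+2\varepsilon+o_p(1)$, as claimed.

\medskip\emph{Step 2 - Stability outside a small set.}
Let $\hat\pi=\pi_{\mu,\nu}=e^{u\oplus v}\cdot R$. Let $F$ and $G$ be $u$ and $v$ clipped to $[-1,1]$. By the intermediate value theorem we can add a constant pair $(t,-t)$ to $(u,v)$ so that $\mu F=\nu G$. Put $N_0^2=\|F\|_\mu^2+\|G\|_\nu^2$.

The function $F\oplus G$ vanishes or has the sign of $u\oplus v$, and $|F\oplus G|\le\min(|u\oplus v|,2)$. Also $|e^z-1|\ge\min(|z|,2)/3$ for all real $z$. Hence
\[
\int(F\oplus G)^2\,dR\le3\int(F\oplus G)\,d(\hat\pi-R)=-3\mu(Fa)-3\nu(Gb)\le3\delta N_0 .
\]
The left side equals
\[
N_0^2+\mu(F^2a)+\nu(G^2b)+2\,\mu F\,\nu G+2\int(F\otimes G)(\xi-1)\,d(\mu\otimes\nu),
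\]
which is at least $(1-s_n)N_0^2-\delta N_0$. So $(1-s_n)N_0\le4\delta$, and $N_0=\Op(r_n^{-1})$.

Put $A=\{|u|<1\}$, $B=\{|v|<1\}$, $U=e^u\one_A$ and $V=e^v\one_B$. Then $\mu(A^c)+\nu(B^c)\le N_0^2$. Moreover $|U-1|\le2|F|$ and $|V-1|\le2|G|$, so $N\le2N_0$ in the notation \eqref{eq:Lambda}. We can write
\[
\hat\pi=(U\otimes V)\cdot R+\gamma_0 ,
\]
where $\gamma_0$ is the restriction of $\hat\pi$ to the complement of $A\times B$. Its mass satisfies $m\le N_0^2$, and its marginals satisfy $\mu'\le\mu$ and $\nu'\le\nu$. Define $\cE$ by \eqref{eq:cE} with these $U$ and $V$. Lemma~\ref{lem:expand} and Proposition~\ref{prop:second} give
\begin{equation}\label{eq:cEunb}
\cE(\chi)=\Op(r_n^{-2})\qquad\text{for each }\chi\in B(\Omega^2).
\end{equation}

\medskip\emph{Step 3 - The plan.}
For $p,q,\varphi,\psi$ as in Step 1 we show that
\begin{equation}\label{eq:keyunb}
\Lambda(p,q)=\ell(\varphi,\psi)+o_p(r_n^{-1}).
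\end{equation}
Fix $T$ and put
\[
\varphi'=\varphi\one\{|\varphi|>T\},\quad\psi'=\psi\one\{|\psi|>T\},\quad p'=\varphi'+\AQ\psi',\quad q'=\psi'+\AP\varphi' .
\]
The bounded pair $(\varphi-\varphi',\psi-\psi')$ solves \eqref{eq:system} with data $(p-p',q-q')$. Apply the identity \eqref{eq:key} to this pair and add $\Lambda(p',q')$. By \eqref{eq:cEunb}, for fixed $T$,
\[
\Lambda(p,q)-\ell(\varphi,\psi)=\ell(\AQ\psi',\AP\varphi')+\mu((U-1)p')+\nu((V-1)q')+\Op(r_n^{-2}).
\]
By \eqref{eq:smooth}, $|\AQ\psi'|\le\varepsilon_Tw_1$ and $|\AP\varphi'|\le\varepsilon_Tw_2$, where $\varepsilon_T\to0$ as $T\to\infty$. By \eqref{eq:equi}, the first term is therefore $\varepsilon_T\Op(r_n^{-1})$, uniformly in $T$. By (U1), the next two terms are at most $N(\|p'\|_P+\|q'\|_Q+o_p(1))$ in total, and $\|p'\|_P+\|q'\|_Q\to0$ as $T\to\infty$. Letting first $n$ and then $T$ tend to infinity proves \eqref{eq:keyunb}.

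Part 1 follows from \eqref{eq:cEunb} with $\chi=\eta$ and \eqref{eq:keyunb} with $(p,q)=((\eta\xi)_1,(\eta\xi)_2)$.

\medskip\emph{Step 4 - The cost.}
Let $\Phi(z)=z\log z-z+1\ge0$. By \eqref{eq:SKL}, the remainder is $J-\Delta_n(\xi)$, where
\[
J=\min_{\gamma\in\Pi(\mu,\nu)}\int\Phi(d\gamma/dR)\,dR\ge0 .
\]
We bound $J$ with the coupling $(U\otimes V)\cdot R+\mu'\otimes\nu'/m$, omitting the second term if $m=0$. Its density with respect to $R$ is $z+z'$, where $z=U\otimes V\le e^2$ and $0\le z'\le1/(m\xi)$. Convexity and $\log z\le z-1$ give
\[
\Phi(z+z')\le\Phi(z)+z'\log(z+z')\le(z-1)^2+z'\big(3+\log(1/m)+|\log\xi|\big).
\]
Since $U$ and $V$ are bounded by $e$,
\[
\int(z-1)^2\,dR\lesssim\mu\big((U-1)^2(1+a)\big)+\nu\big((V-1)^2(1+b)\big)\lesssim N^2+N\delta .
\]
Also $|\log\xi|\le2(w_1\oplus w_2)$. Therefore
\[
J\lesssim N^2+N\delta+m\big(1+\log(1/m)\big)+\mu'w_1+\nu'w_2=o_p(r_n^{-1})
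\]
by (U2). This proves part 2.

\medskip\emph{Step 5 - The conditional expectation.}
Shrink $D$ so that $f$ is bounded below on it. Then $\xi(x,y)\lesssim w_2(y)\,\xi(x',y)$ for $x'\in D$ and all $y$. With probability tending to one, $\mu(D\cap A)\ge P(D)/2$. On this event, for $\nu$-almost every $y$,
\[
e^{-v(y)}=\int\xi(\cdot,y)\,e^u\,d\mu\ge e^{-1}\int_{D\cap A}\xi(\cdot,y)\,d\mu\gtrsim\frac{\xi(x,y)}{w_2(y)} .
\]
By (U2), it follows that $\int_{B^c}\xi(x,\cdot)e^v\,d\nu=o_p(r_n^{-1})$. Since $|\zeta|\lesssim\xi(x,\cdot)\lesssim w_2$, we obtain
\[
\nu(\zeta e^v)=\Lambda(0,\zeta)+o_p(r_n^{-1}),\qquad\nu(\xi(x,\cdot)e^v)=1+o_p(1).
\]
The ratio of these two quantities is $\hat\pi(\eta\mid x)-\pi(\eta\mid x)$. Part 3 follows from \eqref{eq:keyunb}.

\medskip\emph{Step 6 - The converse.}
Let $\xi$ be unbounded and let $P,Q$ have no atoms. We may assume $r_n>1$. Choose points with $\xi_n:=\xi(x_n,y_n)\ge r_n^2$. Put $t=1/r_n$ and
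\[
P_n=(1-t)P+t\delta_{x_n},\qquad Q_n=(1-t)Q+t\delta_{y_n},
\]
where $\delta_x$ is the Dirac mass at $x$. These measures satisfy \eqref{eq:T}. By \eqref{eq:marg}, $R=\xi\cdot(P_n\otimes Q_n)$ gives mass $t^2\xi_n$ to the point $(x_n,y_n)$ and mass $1-t^2$ to its complement.

The coupling $(1-t)\pi+t\delta_{(x_n,y_n)}$ has entropy at most $t-t\log(t\xi_n)$ relative to $R$. In particular $\pi_{P_n,Q_n}$ is defined. Let $z\le t$ be its mass at $(x_n,y_n)$. By the log-sum inequality,
\[
\KL(\pi_{P_n,Q_n}\mid R)\ge z\log\frac z{t^2\xi_n}+(1-z)\log(1-z)\ge-2t-z\log(t\xi_n).
\]
Comparing the two bounds gives $(t-z)\log(t\xi_n)\le3t$, and hence $z\ge t(1-3/\log r_n)$.

Let $\eta$ be the indicator of the countable set $\{(x_j,y_j):j\ge1\}$. Since $P$ and $Q$ have no atoms, $\pi(\eta)=0$ and $(\eta\xi)_1=(\eta\xi)_2=0$. The influence functions therefore vanish, and $r_nR_n\ge1-3/\log r_n$, which does not tend to zero.
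\end{proof}

\end{document}
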